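\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand\twedge{{\textstyle\bigwedge}}
\newcommand\Ad{\operatorname{Ad}}
\newcommand\Ext{\operatorname{Ext}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\End{\operatorname{End}}
\newcommand\EP{\operatorname{EP}}
\newcommand\Pin{\operatorname{Pin}}
\newcommand\Cas{\operatorname{Cas}}
\newcommand\Sym{\operatorname{Sym}}
\newcommand\im{\operatorname{Im}}
\newcommand\tr{\operatorname{tr}}
\newcommand\rank{\operatorname{rank}}
\newcommand\ep{\varepsilon}
\newcommand\ev{\mathrm{even}}
\newcommand\od{\mathrm{odd}}
\newcommand{\fra}{\mathfrak{a}}
\newcommand{\frg}{\mathfrak{g}}
\newcommand{\frh}{\mathfrak{h}}
\newcommand{\frk}{\mathfrak{k}}
\newcommand{\frs}{\mathfrak{s}}
\newcommand{\frt}{\mathfrak{t}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbR}{\mathbb{R}}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
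\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[equation]{Example}

\begin{document}

\title{Dirac index and truncated Ext complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Barbasch, Pand\v zi\'c and Trapa proved that the twisted
Euler-Poincar\'e pairing of two Harish-Chandra modules is, up to an
explicit constant, the pairing of their twisted Dirac indices. We give a
short proof of this theorem and of its untwisted version. A good filtration
of one of the modules replaces the complex computing $\Ext$ by a
finite-dimensional quotient, to which the Euler-Poincar\'e principle
applies. No classification of representations and no theory of distribution
characters is needed.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

\subsection{}
For finite-dimensional modules over a real reductive group, the alternating
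sum of the $\Ext$ groups can be read off from the terms of the standard
complex, and it equals the pairing of the Dirac indices. For general
Harish-Chandra modules these terms are infinite-dimensional and the
calculation is only formal. Renard \cite{R} conjectured that its outcome is
nevertheless correct. Barbasch, Pand\v zi\'c and Trapa \cite{BPT} proved
this, together with a twisted version which also has content for groups of
unequal rank. Their proof goes through the Langlands classification. The
purpose of this paper is to show that the formal calculation can be
justified directly.

We first fix notation and state the theorems. We then compare the argument
with earlier ones.

\subsection{}
As in \cite{BPT}, $G$ is the group of real points of a connected reductive
linear algebraic group $G(\bbC)$. Choose a Cartan involution $\theta$, with
fixed point group $K$, possibly disconnected. Write $\frg=\frk\oplus\frs$
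for the complexified Cartan decomposition; real forms carry a subscript $0$.
Let $B$ be an invariant symmetric form on $\frg$, negative definite on
$\frk_0$ and positive definite on $\frs_0$, with $\frk\perp\frs$. Put
\[
m=\dim\frs,\qquad \ep(k)=\det(\Ad(k)|_\frs)=\pm1\quad(k\in K).
\]

Let $S$ be a simple module for the Clifford algebra $C(\frs)$, whose
relations are $\xi\eta+\eta\xi=-2B(\xi,\eta)$. The double cover $K^\dagger$
of $K$ pulled back from $\Pin(\frs_0)\to O(\frs_0)$ acts on $S$. It acts on
$C(\frs)$ by conjugation, and $k\xi k^{-1}=\ep(k)\Ad(k)\xi$ for
$\xi\in\frs$. For an orthonormal basis $Z_j$ of $\frs_0$, the Dirac operator
$D=\sum Z_j\otimes Z_j\in U(\frg)\otimes C(\frs)$ satisfies
\begin{equation}\label{eq:D}
kDk^{-1}=\ep(k)D,\qquad
D^2=-\Cas_\frg\otimes1+\Cas_{\frk_\Delta}+\text{constant}.
\end{equation}
The second identity is Parthasarathy's formula \cite{P}, \cite{HP2}. In it
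$\frk_\Delta$ is the diagonally embedded copy of $\frk$, and $\Cas$ stands
for a Casimir element. The Dirac cohomology of a $(\frg,K)$-module $X$ is
$H_D(X)=\ker D/(\ker D\cap\im D)$, with $D$ acting on $X\otimes S$.
Recall that modules of finite length are finitely generated and, by a
theorem of Harish-Chandra, admissible.

A \emph{virtual module} for a compact group $L$ is a possibly infinite
integer combination of irreducible $L$-modules. We call it \emph{finite}
if almost all coefficients vanish. Set
\[
\Big\langle\sum m_EE,\ \sum n_EE\Big\rangle_L=\sum m_En_E
\]
whenever one of the arguments is finite. This is the dimension of the
virtual vector space written $\Hom_L$ in \cite{BPT}. Any virtual module can
be tensored with a finite one, and
\begin{equation}\label{eq:adj}
\langle F^*\otimes V,W\rangle_L=\langle V,F\otimes W\rangle_L
\qquad\text{if $F$ and $V$ are finite.}
\end{equation}

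The groups $\Ext^i_{(\frg,K)}(X,Y)$ are the cohomology groups of the complex
$C$ with terms $C^i=\Hom_K(\twedge^i\frs\otimes X,Y)$ and differential
\begin{equation}\label{eq:d}
(df)(\omega\otimes x)=\sum_{j=0}^i(-1)^j
\big(\xi_jf(\omega_j\otimes x)-f(\omega_j\otimes\xi_jx)\big);
\end{equation}
see \cite[Chapter I]{BW}. Here $\omega=\xi_0\wedge\dots\wedge\xi_i$, and
$\omega_j$ is $\omega$ with the factor $\xi_j$ left out. We write
\[
\EP(X,Y)=\sum_i(-1)^i\dim\Ext^i_{(\frg,K)}(X,Y).
\]

\subsection{Equal Rank Case}
If $\rank\frg=\rank\frk$, then $m$ is even and $S=S^+\oplus S^-$ is a graded
$C(\frs)$-module. The summands are stable under the preimage $K_1^\dagger$
of $K_1=\ker\ep$, and the \emph{Dirac index} of $X$ is the virtual
$K_1^\dagger$-module
\begin{equation}\label{eq:I}
I(X)=X\otimes S^+-X\otimes S^-.
\end{equation}

\begin{theorem}\label{t:equal}
Assume $\rank\frg=\rank\frk$. If $X$ and $Y$ are $(\frg,K)$-modules of
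finite length with infinitesimal character, then their Dirac indices are
finite, and
\[
[K:K_1]\,\EP(X,Y)=\langle I(X),I(Y)\rangle_{K_1^\dagger}.
\]
\end{theorem}

For $K_1=K$, which is the condition for $S^\pm$ to be $K^\dagger$-modules,
this is \cite[Theorem 6.5]{BPT}.

\subsection{General Case}
Now let the ranks be arbitrary, and put $K^+=K\times\{1,\theta\}$. A
$(\frg,K^+)$-module is a $(\frg,K)$-module with an involution $\theta$ which
commutes with $K$ and anticommutes with $\frs$. For an admissible
$K^+$-module $V$ with $\theta$-eigenspaces $V^\pm$, let $V_\theta$ be the
virtual $K$-module $V^+-V^-$; we extend this notation to virtual
$K^+$-modules. The \emph{twisted Dirac index} of a $(\frg,K^+)$-module $X$
is the virtual $K^\dagger$-module
\begin{equation}\label{eq:Itheta}
I_\theta(X)=X^+\otimes S-X^-\otimes S=X_\theta\otimes S.
\end{equation}
Given two such modules, $\theta$ acts on the complex $C$ through its actions
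on $\twedge\frs$, $X$ and $Y$. The twisted Euler-Poincar\'e pairing is the
integer
\[
\EP_\theta(X,Y)=\sum_i(-1)^i\tr\big(\theta,\Ext^i_{(\frg,K)}(X,Y)\big).
\]
The main theorem is the following.

\begin{theorem}[{\cite[Theorem 6.18]{BPT}}]\label{t:main}
If $X$ and $Y$ are $(\frg,K^+)$-modules of finite length with infinitesimal
character, then their twisted Dirac indices are finite, and
\[
\EP_\theta(X,Y)=c\,\langle I_\theta(X),I_\theta(Y)\rangle_{K^\dagger},
\]
where $c=1$ for even $m$ and $c=2$ for odd $m$.
\end{theorem}

The grading of $X\otimes S$ used in \eqref{eq:I} or \eqref{eq:Itheta} passes
to Dirac cohomology, and the index can also be described as
$H_D(X)^+-H_D(X)^-$. In \cite{BPT} this is the definition, and
\eqref{eq:I} and \eqref{eq:Itheta} are derived from it at the outset. We
include a proof that the two descriptions agree, so the theorems are proved
for both.

\subsection{Summary}
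The proof in \cite{BPT} reduces to the case of a standard module $X$ and
computes the two sides separately. The $\Ext$ side needs cohomological
induction, the Zuckerman spectral sequence, and a theorem of Vogan and
Hecht-Schmid \cite{HS} on the Euler characteristic of nilpotent Lie algebra
cohomology. The index side needs the indices of all standard modules. These
are found using Bouaziz's regularity theorem for twisted characters, twisted
Cartan subgroups and induced character formulas. For connected groups,
Theorem \ref{t:equal} also follows by combining \cite{H} or \cite{R} with
the orthogonality relations of Huang, Mili\v ci\'c and Sun \cite{HMS}. Their
proof again reduces to standard modules, by localization and the duality
theorem, and then applies the Osborne conjecture.

None of these results is used here. In Section \ref{s:ext} we express both
Euler-Poincar\'e pairings in terms of $K$-multiplicities. This is the step
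which was missing from the formal calculation, and it requires only
Hilbert's basis theorem and complete reducibility for compact groups.
Section \ref{s:index} finishes the proofs by the usual factorization of
$\twedge\frs$ into spinors, as in \cite{R} and \cite[Section 1]{BPT}. The
appendix plays no role in these two sections. It removes a sign character
from the comparison of the two descriptions of $I_\theta$; the sign is
present only if $K$ reverses the orientation of $\frs_0$.

The tools are classical. Good filtrations of Harish-Chandra modules are
treated in \cite{V}. The truncation in Section \ref{s:ext} is the
$(\frg,K)$ analogue of the Spencer complexes of a system of differential
equations, and its exactness properties are proved in the same way; see
\cite{M} and \cite{Ka}. Mehdi, Pand\v zi\'c, Vogan and Zierau \cite{MPVZ}
study the Dirac index through associated graded modules, and use a Koszul
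complex to compute it for discrete series. For $p$-adic groups, the
Euler-Poincar\'e pairing was reduced to a finite-dimensional complex by
Schneider and Stuhler \cite{SS}. For graded affine Hecke algebras, where the
modules are finite-dimensional, the twisted pairing was computed by Chan
\cite{C}.

\section{Extensions and $K$-types}\label{s:ext}

Let $\lambda=\sum_i(-1)^i\twedge^i\frs$, a finite virtual $K^+$-module. This
section is devoted to the following result, in which no infinitesimal
character is assumed.

\begin{theorem}\label{t:ktypes}
Let $X$ and $Y$ be admissible $(\frg,K)$-modules, with $X$ finitely
generated. Then $\lambda\otimes X$ is finite, the groups
$\Ext^i_{(\frg,K)}(X,Y)$ are finite-dimensional, and
\begin{equation}\label{eq:EP}
\EP(X,Y)=\langle\lambda\otimes X,Y\rangle_K.
\end{equation}
If $X$ and $Y$ are moreover $(\frg,K^+)$-modules, then
$\twedge\frs\otimes X_\theta$ is finite, and
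\begin{equation}\label{eq:EPtheta}
\EP_\theta(X,Y)=\langle\twedge\frs\otimes X_\theta,Y_\theta\rangle_K.
\end{equation}
\end{theorem}

\begin{proof}
Let $L=K$ for the first statement and $L=K^+$ for the second.

\medskip
\noindent{\bf Step 1: the Koszul complex.}
Choose a finite-dimensional $L$-stable subspace $X_0$ generating $X$. Set
$X_n=0$ for $n<0$ and $X_{n+1}=X_n+\frs X_n$ for $n\ge0$. Each $X_n$ is
finite-dimensional and $L$-stable. Their union is $\frg$-stable, so it is
$X$. Since $[\frs,\frs]\subset\frk$ preserves each $X_n$, the space
\[
M=\bigoplus_nM_n,\qquad M_n=X_n/X_{n-1},
\]
is a graded module over the polynomial ring $\Sym(\frs)$, generated by
$M_0$. Its Koszul complex is $\twedge\frs\otimes M$, with differential
\[
\partial(\omega\otimes u)=\sum_j(-1)^j\omega_j\otimes\xi_ju.
\]
This is the direct sum of the complexes of $L$-modules $Q(n)$ with terms
$Q(n)_i=\twedge^i\frs\otimes M_{n-i}$.

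The homology of $\partial$ is finitely generated over $\Sym(\frs)$, by
Hilbert's basis theorem. It is killed by $\frs$: if $e_\xi$ is exterior
multiplication by $\xi\in\frs$, then
$\partial e_\xi+e_\xi\partial=1\otimes\xi$. The homology is therefore
finite-dimensional, and there is an $N$ such that
\begin{equation}\label{eq:exact}
Q(n)\text{ is exact for all }n>N.
\end{equation}

\medskip
\noindent{\bf Step 2: truncation does not change $\Ext$.}
Define $F^n\subset C$ to consist, in degree $i$, of the cochains which
vanish on $\twedge^i\frs\otimes X_{n-i}$. By \eqref{eq:d}, the $F^n$ form a
decreasing sequence of subcomplexes. They are $L$-stable and have zero
intersection. By complete reducibility for $K$, restriction of cochains
gives an isomorphism
\[
F^{n-1}/F^n\cong\Hom_K(Q(n),Y).
\]
To find the induced differential, take $f\in F^{n-1}$ of degree $i$ and
$x\in X_{n-i-1}$ in \eqref{eq:d}. The terms $\xi_jf(\omega_j\otimes x)$
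vanish, so the differential is $f\mapsto-f\circ\partial$. By
\eqref{eq:exact} and complete reducibility, $F^{n-1}/F^n$ is exact for
$n>N$.

It follows that $F^N$ is exact. Indeed, given a cocycle $f\in F^N$, we can
choose successively $g_n\in F^{n-1}$, for $n>N$, such that
\[
f-d(g_{N+1}+\dots+g_n)\in F^n.
\]
Any vector is killed by almost all $g_n$, so $g=\sum g_n$ is a well defined
cochain in $F^N$. Then $f-dg$ lies in every $F^n$, and $f=dg$.

Hence $C\to C/F^N$ induces an $L$-equivariant isomorphism on cohomology. The
terms of $C/F^N$ are
\begin{equation}\label{eq:trunc}
\Hom_K(\twedge^i\frs\otimes X_{N-i},Y),
\end{equation}
and they are finite-dimensional because $Y$ is admissible.

\medskip
\noindent{\bf Step 3: truncation does not change $\lambda\otimes X$.}
Consider the finite virtual $L$-modules
\[
V_n=\sum_i(-1)^i\twedge^i\frs\otimes X_{n-i}.
\]
The difference $V_n-V_{n-1}$ is the Euler characteristic of $Q(n)$, so
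$V_n=V_N$ for all $n\ge N$. A fixed irreducible $L$-module has finite
multiplicity in $\twedge^i\frs\otimes X$, and for large $n$ it has the same
multiplicity in $\twedge^i\frs\otimes X_{n-i}$. Consequently
\[
V_N=\lambda\otimes X.
\]

The Euler-Poincar\'e principle for \eqref{eq:trunc} now gives
$\EP(X,Y)=\langle V_N,Y\rangle_K$, which is \eqref{eq:EP}. Suppose $L=K^+$.
For a finite-dimensional $K^+$-module $V$, the trace of $\theta$ on
$\Hom_K(V,Y)$ is $\langle V_\theta,Y_\theta\rangle_K$. So the same principle
gives $\EP_\theta(X,Y)=\langle(V_N)_\theta,Y_\theta\rangle_K$. Finally
$(V_N)_\theta=\twedge\frs\otimes X_\theta$, since $\theta$ acts on
$\twedge^i\frs$ by $(-1)^i$.
\end{proof}

\begin{example}
Let $G=SL(2,\bbR)$, and let $X$ be the discrete series module with $K$-types
$\chi_r,\chi_{r+2},\dots$. With $X_0=\chi_r$ one can take $N=1$. Then
$V_1=X_1-\frs\otimes X_0=\chi_r-\chi_{r-2}$. Thus $\EP(X,X)=1$, and
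$\EP(X,F)=-1$ for the irreducible module $F$ of highest weight $r-2$.
\end{example}

\section{Pairing of Dirac indices}\label{s:index}

\subsection{Spin modules and finiteness}
The two lemmas below are well known for connected $K$. We give proofs which
cover disconnected groups.

\begin{lemma}\label{l:spin}
As $K^\dagger$-modules, $\twedge\frs=c\,S^*\otimes S$ and
$S\otimes\ep\cong S$. If $m$ is even, then $\lambda\otimes\ep=\lambda$, and
$\lambda=(S^+-S^-)^*\otimes(S^+-S^-)$ on $K_1^\dagger$.
\end{lemma}

\begin{proof}
Under conjugation by $K^\dagger$, the even and odd parts of $C(\frs)$ are
$C^0(\frs)\cong\twedge^{\ev}\frs$ and
$C^1(\frs)\cong\twedge^{\od}\frs\otimes\ep$. The Hodge star gives
$\twedge^i\frs\otimes\ep\cong\twedge^{m-i}\frs$.

Let $m$ be even. Then $\twedge^{\ev}\frs$ and $\twedge^{\od}\frs$ are
unchanged by tensoring with $\ep$. The formulas for $\twedge\frs$ and
$\lambda$ follow from the isomorphism of graded algebras
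$C(\frs)\cong\End S$. The grading operator of $S$ is an isomorphism
$S\to S\otimes\ep$.

Let $m$ be odd, so that $\rank\frk<\rank\frg$. Now $C^0(\frs)\cong\End S$,
whence $\twedge^{\ev}\frs\cong S^*\otimes S$ and
$\twedge^{\od}\frs\cong S^*\otimes S\otimes\ep$. Any $k\in K$ lies in a
maximal torus of $G(\bbC)$. Its centralizer in $\frg$ is thus a
$\theta$-stable subalgebra of full rank, which must meet $\frs$
nontrivially. So the character $\det(1-\Ad(k)|_\frs)$ of $\lambda$ vanishes
on $K$, and $\twedge^{\ev}\frs\cong\twedge^{\od}\frs$. This gives
$\twedge\frs=2\,S^*\otimes S$. It also gives
$|\tr(k,S)|^2=\ep(k)|\tr(k,S)|^2$ for $k\in K^\dagger$, so $S$ and
$S\otimes\ep$ have the same character.
\end{proof}

\begin{lemma}\label{l:finite}
Let $X$ be admissible with infinitesimal character. Then each of the indices
\eqref{eq:I} and \eqref{eq:Itheta}, when defined, is finite and equals
$H_D(X)^+-H_D(X)^-\otimes\ep$.
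\end{lemma}

\begin{proof}
Write $V=X\otimes S=V^+\oplus V^-$ for the grading in question, and let $L$
be $K_1^\dagger$ or $K^\dagger$ accordingly. By \eqref{eq:D}, $D$ defines
$L$-maps $V^\pm\to V^\mp\otimes\ep$. Also, $D^2$ is a scalar on each
$L$-isotypic component, and this scalar is zero for only finitely many
$L$-types. Thus $V_0=\ker D^2$ is finite-dimensional, $D$ is bijective on
the sum of the other isotypic components, and $H_D(X)$ is the cohomology of
$D$ on $V_0$. With $R^\pm=D(V_0^\mp)$ we have
$V_0^\pm=H_D(X)^\pm+R^\pm+R^\mp\otimes\ep$. Therefore
\[
V^+-V^-\otimes\ep=V_0^+-V_0^-\otimes\ep=H_D(X)^+-H_D(X)^-\otimes\ep.
\]
The left side is the index, because $V^-\otimes\ep\cong V^-$. In the
ordinary case $\ep$ is trivial on $L$, and in the twisted case
$S\otimes\ep\cong S$.
\end{proof}

The factor $\ep$ in Lemma \ref{l:finite} can be omitted. This is clear for
the ordinary index, and for the twisted index when $K=K_1$. For the
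remaining groups see Proposition \ref{p:sign}.

\subsection{Proof of Theorem \ref{t:equal}}
Since $I(X)$ is finite, Lemma \ref{l:spin} and \eqref{eq:adj} give
\[
\langle I(X),I(Y)\rangle_{K_1^\dagger}
=\langle(S^+-S^-)^*\otimes I(X),Y\rangle_{K_1^\dagger}
=\langle\lambda\otimes X,Y\rangle_{K_1}.
\]
If $K_1=K$, this is $\EP(X,Y)$ by \eqref{eq:EP}. Otherwise Frobenius
reciprocity turns it into
$\langle(\lambda+\lambda\otimes\ep)\otimes X,Y\rangle_K=2\EP(X,Y)$. \qed

\subsection{Proof of Theorem \ref{t:main}}
Since $I_\theta(X)$ is finite, \eqref{eq:EPtheta}, Lemma \ref{l:spin} and
\eqref{eq:adj} give
\[
\EP_\theta(X,Y)
=\langle\twedge\frs\otimes X_\theta,Y_\theta\rangle_K
=c\,\langle S^*\otimes I_\theta(X),Y_\theta\rangle_{K^\dagger}
=c\,\langle I_\theta(X),I_\theta(Y)\rangle_{K^\dagger},
\]
as claimed. \qed

\appendix
\section{The orientation character}\label{s:sign}

The identification of \eqref{eq:Itheta} with $H_D(X)^+-H_D(X)^-$ in
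\cite[Section 1]{BPT} treats $D$ as a $K^\dagger$-map, which it is only up
to $\ep$. In view of Lemma \ref{l:finite}, the next proposition shows that
the identification is valid also when $\ep\ne1$.

\begin{proposition}\label{p:sign}
If $X$ is an admissible $(\frg,K^+)$-module with infinitesimal character,
then $H_D(X)^-\otimes\ep\cong H_D(X)^-$ as $K^\dagger$-modules.
\end{proposition}

\begin{proof}
For even $m$, the grading operator of $S$ anticommutes with $D$ and induces
the isomorphism. Let $m$ be odd. Denote by $\mathcal A$ the centralizer of
$\frk_\Delta$ in $U(\frg)\otimes C(\frs)$, graded by the parity of the
Clifford factor. We use a theorem of Huang and Pand\v zi\'c (\cite{HP1},
\cite[Chapter 3]{HP2}):
\begin{quote}
$(*)$ Every even element of $\mathcal A$ commuting with $D$ equals
$y+Da+aD$ for some odd $a\in\mathcal A$ and some $y$ in the center
$Z(\frk_\Delta)$ of $U(\frk_\Delta)$.
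\end{quote}

Let $\frh=\frt\oplus\fra$ be a fundamental Cartan subalgebra, with Weyl
group $W$; here $\dim\fra$ is odd. Choose positive roots for $\frg$ and
$\frk$ by means of a generic element of $i\frt_0$, with half sums
$\rho_\frg$ and $\rho_\frk$. Identify $\frh^*$ with $\frh$ by $B$. Regard
elements of $Z(\frg)$ and $Z(\frk_\Delta)$ as polynomials on $\frh$ and
$\frt$ by the Harish-Chandra isomorphisms.

For $\mu\in\frt$ and $\nu\in\fra$, tensor $S$ with the Verma module of
highest weight $\mu+\nu-\rho_\frg$. The top $\frt$-weight space has weight
$\mu-\rho_\frk$, and it is a copy of the top weight space $S_\fra$ of $S$, a
simple $C(\fra)$-module. It is preserved by $\mathcal A$. This defines
homomorphisms $\varphi_{\mu,\nu}:\mathcal A\to\End S_\fra$, polynomial in
$(\mu,\nu)$, with
\[
\varphi_{\mu,\nu}(D)=\nu,\qquad
\varphi_{\mu,\nu}(z\otimes1)=z(\mu+\nu),\qquad
\varphi_{\mu,\nu}(y)=y(\mu)
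\]
for $z\in Z(\frg)$ and $y\in Z(\frk_\Delta)$.

Take $z\in Z(\frg)$ with $\theta z=-z$. It vanishes on $\frt$, so its
gradient $v_\mu$ at $\mu\in\frt$ lies in $\fra$. Write
$z\otimes1=y+Da+aD$ by $(*)$. Applying $\varphi_{\mu,0}$ shows that $y=0$.
Since $z$ is $K$-invariant, we can average $a$ so that it is fixed by
$\theta\otimes1$ and satisfies $kak^{-1}=\ep(k)a$ for $k\in K^\dagger$. Now
apply $\varphi_{\mu,\nu}$ and take the terms linear in $\nu$:
\[
\varphi_{\mu,0}(a)\,\nu+\nu\,\varphi_{\mu,0}(a)=B(v_\mu,\nu).
\]
Thus $\varphi_{\mu,0}(a)+v_\mu/2$ anticommutes with $\fra$. As $\dim\fra$ is
odd, it anticommutes with the product of an orthonormal basis of $\fra$,
which is a nonzero scalar on $S_\fra$. Hence $\varphi_{\mu,0}(a)=-v_\mu/2$.
The element $a^2$ commutes with $D$ because $Da+aD$ is central. So $(*)$ and
$\varphi_{\mu,0}$ give
\begin{equation}\label{eq:asq}
a^2=y'+Db+bD,\qquad y'(\mu)=-B(v_\mu,v_\mu)/4.
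\end{equation}

Let $\tau$ be the highest weight of a $\frk_\Delta$-type in $H_D(X)^-$, and
put $\mu=\tau+\rho_\frk$. We claim that $z$ can be chosen with
$y'(\mu)\ne0$. A root of $(\frg,\frh)$ which is nonzero on $\fra$ restricts
to a root of $(\frk,\frt)$, so it is not orthogonal to $\mu$. The stabilizer
$W_\mu$, being generated by reflections, therefore fixes $\fra$ pointwise.
Pick $v\in\fra$ with $B(v,v)\neq0$, and a polynomial $f$ on $\frh$ with
gradient $v$ at $\mu$ and gradient $0$ at the other points of $W\mu$. Put
$F=\sum_{w\in W}f\circ w$. Then $z=F-F\circ\theta$ has $v_\mu=2|W_\mu|v$,
which proves the claim.

On $X$ the element $z$ is a scalar anticommuting with $\theta$, so it is
zero. Hence $a$ anticommutes with $D$ on $X\otimes S$, and it acts on
$H_D(X)^-$ preserving the $\frk_\Delta$-isotypic components. Let $H$ be the
$K^\dagger$-submodule generated by the component of type $\tau$; it is a sum
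of such components. By \eqref{eq:asq}, $a^2$ acts by $y'(\mu)\ne0$ on the
component of type $\tau$. It commutes with $K^\dagger$, so it acts by this
scalar on $H$. Therefore $a:H\to H\otimes\ep$ is an isomorphism. Since
$H_D(X)^-$ is a direct sum of submodules of this kind, the proposition
follows.
\end{proof}

\end{document}
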